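\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{On $0121$- and $0120$-avoiding ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Kitaev and Zhang recently studied the ascent sequences that avoid a subset of five
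patterns of length $4$. They left three enumeration problems open, for the sets $\{0121\}$,
$\{0120,0121\}$ and $\{0120\}$. We solve the first two by means of a differential operator
version of the kernel method, which gives an explicit recurrence computable in polynomial
time. For all three sets, and for two infinite families of patterns, we determine the number of
avoiders of length $n$ up to a factor $\exp(O(n/\log n))$. It follows that the three sets are
the only ones in their classification whose generating functions are not D-finite.
\end{abstract}

\keywords{Ascent sequences; pattern avoidance; kernel method; context-free grammars;
asymptotic enumeration}

\maketitle

\section{Introduction}

Ascent sequences first appeared in the work of Bousquet-M\'elou, Claesson, Dukes and
Kitaev~\cite{bcdk} on $(2+2)$-free posets. Duncan and Steingr\'imsson~\cite{ds} began the study
of their patterns, and many avoidance classes have been counted since
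then~\cite{bp,cceg,lf,ms,pud}. In a recent paper, Liu, Kitaev and Zhang~\cite{lkz} considered
the patterns $0101$, $0102$, $0112$, $0120$ and $0121$, which encode five distinguished
$(2+2)$-free posets on four elements. Their classification gives an algebraic generating
function for $28$ of the $31$ nonempty sets of these patterns. This paper deals with the other
three sets, which behave quite differently.

We first fix some notation. For a word $w=w_1w_2\cdots w_n$ on $\N=\{0,1,2,\ldots\}$, let
$\len(w)=n$ be its length, $\dist(w)$ the number of its distinct letters, and
$\asc(w):=|\{i:w_i<w_{i+1}\}|$ the number of its {\em ascents}. The word $w$ is an
{\em ascent sequence} if $w_1=0$ and
$$
w_{i}\le \asc(w_1\cdots w_{i-1})+1\qquad(2\le i\le n).
$$
It {\em avoids} a pattern if none of its subsequences is order isomorphic to that pattern. We
write $\A_n(P)$ for the set of ascent sequences of length $n$ avoiding all patterns in $P$.

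\begin{problem}[Liu, Kitaev and Zhang~\cite{lkz}]\label{prob}
Enumerate $\A_n(0121)$, $\A_n(0120,0121)$ and $\A_n(0120)$.
\end{problem}

The first eleven terms of each counting sequence are listed in~\cite[Table~1]{lkz}:
$$
\begin{array}{l|l}
0121 & 1,2,5,14,42,133,443,1551,5701,21947,88211\\
0120,0121 & 1,2,5,13,34,90,244,683,1980,5945,18470\\
0120 & 1,2,5,14,42,133,443,1552,5721,22178,90259.
\end{array}
$$

Our solution of the first two cases uses one extra statistic. Every ascent sequence satisfies
$\max(w)\le\asc(w)$, because a positive maximum first occurs at the top of an ascent. Hence
\begin{equation}\label{def:free}
\free(w):=\asc(w)+2-\dist(w)
\end{equation}
is the number of integers in $[0,\asc(w)+1]$ that do not occur in $w$, and $\free(w)\ge1$. Let
$D$ be the derivation of $\Q[a,b]$ given by
\begin{equation}\label{grammar}
Da=ab(1+a),\qquad Db=ab(1+b),
\end{equation}
and define polynomials $K_d(a,b)$ by $K_0=1$ and $K_{d+1}=DK_d-aK_d$. Thus
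$$
K_1=-a,\quad K_2=a^2-ab-a^2b,\quad K_3=-a(a-b)^2+2a^3b-4a^2b^2-3a^3b^2 .
$$

\begin{theorem}\label{thm:exact}
Let $P$ be $\{0121\}$ or $\{0120,0121\}$, and let
$$
G(v):=\sum_w t^{\len(w)}q^{\asc(w)}v^{\free(w)},
$$
where $w$ ranges over the $P$-avoiding ascent sequences having a positive entry. Put
$y=t/(1-t)$, $x=qv$ and
\begin{equation}\label{ab}
(a,b)=\begin{cases}
\left(\dfrac{xy(1+y)}{1-xy^2},\ \dfrac{y(1+xy)}{1-xy^2}\right)&\text{if $P=\{0121\}$},\\[3mm]
(xy,\ y)&\text{if $P=\{0120,0121\}$}.
\end{cases}
\end{equation}
Then $G$ is the only series in $\Q[q,v][[t]]$ that satisfies
\begin{equation}\label{main}
\sum_{d\ge0}\frac{K_d(a,b)}{d!}\,\frac{\partial^d G}{\partial v^d}=\frac{xy^2(1+y)}{1-xy^2}.
\end{equation}
In particular, let $k_{d,i}(v)$ be the coefficient of $y^i$ in $K_d(a,b)$ at $q=1$, and define
\begin{equation}\label{rec}
g_m(v)=v^{\lfloor m/2\rfloor}-\sum_{1\le d\le i\le m-2}k_{d,i}(v)\,\frac{g_{m-i}^{(d)}(v)}{d!}
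\qquad(m\ge2).
\end{equation}
Then, for all $n\ge1$,
\begin{equation}\label{count}
|\A_n(P)|=1+\sum_{m=2}^n\binom{n-1}{m-1}g_m(1).
\end{equation}
\end{theorem}

Formulas~\eqref{rec} and~\eqref{count} produce the first $n$ terms in $O(n^5)$ arithmetic
operations. We have not found a comparable exact formula for the pattern $0120$. Our second
result, however, gives the growth of all three classes. It also covers the patterns
$01\cdots s0$ and $01\cdots s1$ for every $s\ge2$, of which $0120$ and $0121$ are the case
$s=2$.

\begin{theorem}\label{thm:asym}
Let $\kappa=\frac{s-1}{2s}$ if $P$ is $\{01\cdots s0\}$ or $\{01\cdots s1\}$ for a fixed
$s\ge2$, and let $\kappa=\frac16$ if $P=\{0120,0121\}$. Then
\begin{equation}\label{asym}
\log|\A_n(P)|=n\log\frac{4\kappa n}{\e\log^2n}+\frac{4n\log\log n}{\log n}
+O\left(\frac{n}{\log n}\right).
\end{equation}
In particular,
$$
|\A_n(0120)|^{1/n}\sim|\A_n(0121)|^{1/n}\sim\frac{n}{\e\log^2n}
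\quad\text{and}\quad
|\A_n(0120,0121)|^{1/n}\sim\frac{2n}{3\e\log^2n}.
$$
\end{theorem}

Consequently, no formula of the kind found in~\cite{lkz} exists in the three open cases.

\begin{corollary}\label{cor}
For each $P$ in Theorem~\ref{thm:asym}, the series $\sum_n|\A_n(P)|t^n$ is not D-finite.
\end{corollary}

The closest earlier results that we know concern patterns of length $3$. Conway, Conway, Elvey
Price and Guttmann~\cite{cceg} gave polynomial time algorithms for $000$- and $100$-avoiding
ascent sequences. They erase the letters that can no longer be used, and we do the same.
Testart~\cite{tes} counted $010$-avoiding inversion sequences by splitting at the maximum and
counting $010$-avoiding words. To count such words we use the insertion argument of Gessel and
Stanley~\cite{gs} for Stirling permutations, written as a grammar in the sense of
Chen~\cite{chen}. The kernel method is described in~\cite{ban} and was applied to ascent
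sequences in~\cite{bcdk}. In our equation the kernel is a differential operator, so it is
cancelled by an integrating factor instead of a substitution. For Theorem~\ref{thm:asym} we cut
a sequence into maximal monotone runs and choose most of each run as a free subset, a technique
that Lin and Fu~\cite{lf} used for the vincular pattern $\underline{12}0$.

Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:exact}. In Section~\ref{sec:3} we
prove Theorem~\ref{thm:asym}, by an encoding for the upper bound and a construction for the
lower bound, and deduce Corollary~\ref{cor}. Section~\ref{sec:4} states what remains open for
the pattern $0120$.

\section{On $0121$-avoiding ascent sequences}\label{sec:2}

We start by describing the two classes in Theorem~\ref{thm:exact}. Call a word $w$ on $\N$
{\em good} if there are no indices $i<j<l$ with $0<w_i=w_l<w_j$.

\begin{lemma}\label{lem:char}
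An ascent sequence avoids $0121$ if and only if it is good. It avoids both $0120$ and $0121$ if
and only if it is good and has no $0$ to the right of a letter larger than $1$.
\end{lemma}

\begin{proof}
The two equal letters in an occurrence of $0121$ are positive, so a good word avoids $0121$.
Conversely, if $0<w_i=w_l<w_j$ with $i<j<l$, then $w_1w_iw_jw_l$ is an occurrence of $0121$.

Now let $w$ be good. The two equal letters in an occurrence of $0120$ must then be zeros, so
some $0$ lies to the right of a letter $c\ge2$. Conversely, suppose that there is such a $0$.
The first positive entry of an ascent sequence is $1$, and hence $01c0$ is a subsequence
of~$w$.
\end{proof}

The two classes will be treated together. When $P=\{0121\}$, a word is called {\em admissible}
if it is good and does not begin with $0$. When $P=\{0120,0121\}$, it is called admissible if it
is good and contains no $0$. A {\em block} is a nonempty admissible word that begins with its
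largest letter. We will use the following immediate observation twice.

\begin{itemize}
\item[($*$)] If a word $w'$ is followed by a word $w''$ whose first letter exceeds all letters
of $w'$, then $w'w''$ is good if and only if $w'$ and $w''$ are good and have no positive letter
in common.
\end{itemize}

Give a nonempty word $w$ the weight $t^{\len(w)}x^{\asc(w)+1}$, and the empty word the weight
$1$. Let $W_d$ be the total weight of the admissible words whose set of positive letters is
$[d]:=\{1,\ldots,d\}$. Let $B_d$ be the total weight of the blocks whose set of positive letters
is $[d+1]$. Set
$$
W(z):=\sum_{d\ge0}W_d\frac{z^d}{d!}\qquad\text{and}\qquad B(z):=\sum_{d\ge0}B_d\frac{z^d}{d!}.
$$

\begin{lemma}\label{lem:words}
We have $W'(z)=B(z)W(z)$ and, with $a$ and $b$ as in~\eqref{ab},
\begin{equation}\label{recip}
\frac1{W(z)}=\sum_{d\ge0}K_d(a,b)\frac{z^d}{d!}.
\end{equation}
\end{lemma}

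\begin{proof}
Cut a word counted by $W_{d+1}$ just before its first letter $d+1$. By ($*$), this gives an
admissible word and a block with no common positive letter. The weight of the word is the
product of their weights. Therefore $W_{d+1}=\sum_i\binom diB_iW_{d-i}$, which is the first
assertion.

For the second, take a good word without zeros and put the symbol $\infty$ at both ends. Label
each gap between neighbouring symbols with $\alpha$ if it is an ascent, and with $\beta$
otherwise. The first gap always has label $\beta$, even for the empty word. Let
$U_d(\alpha,\beta)$ be the sum of the products of the labels, taken over the zero-free good
words with letter set $[d]$.

In such a word the copies of the smallest letter are consecutive. Conversely, $j\ge1$
consecutive copies of a new smallest letter may be inserted in any one gap, and this replaces
the label of that gap by $\beta^j\alpha$. Hence
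$$
U_d=D^d\beta,\qquad\text{where}\quad
D:=\frac{\alpha\beta}{1-\beta}
\left(\frac{\partial}{\partial\alpha}+\frac{\partial}{\partial\beta}\right).
$$
Put $a=\alpha/(1-\beta)$ and $b=\beta/(1-\beta)$. Then $D\beta=a\beta$, and direct
differentiation shows that $D$ acts on $a$ and $b$ as in~\eqref{grammar}. In particular
$\beta D(f/\beta)=Df-af$, so that $\beta D^d(1/\beta)=K_d(a,b)$. Since $D$ is a derivation,
$\exp(zD)$ is a ring homomorphism. It follows that
\begin{equation}\label{recip2}
\left(\sum_{d\ge0}\frac{U_d}{\beta}\frac{z^d}{d!}\right)^{-1}
=\beta\exp(zD)\frac1\beta=\sum_{d\ge0}K_d(a,b)\frac{z^d}{d!}.
\end{equation}

It remains to specialize $\alpha$ and $\beta$. Apart from its first gap, a nonempty word $w$ has
$\len(w)$ gaps, of which $\asc(w)+1$ are ascents. So for $P=\{0120,0121\}$ we obtain $W_d$ from
$U_d/\beta$ by setting $\alpha=tx$ and $\beta=t$. This gives $(a,b)=(xy,y)$.

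For $P=\{0121\}$, every gap other than the first may in addition receive $j\ge1$ zeros, which
changes its weight to $t^{j+1}x$. We therefore set
$$
\alpha=tx+\frac{t^2x}{1-t}=xy\qquad\text{and}\qquad\beta=t+\frac{t^2x}{1-t}.
$$
Now $1-\beta=(1-xy^2)/(1+y)$, and this gives the first line of~\eqref{ab}. In both
cases~\eqref{recip2} becomes~\eqref{recip}.
\end{proof}

Next we grow ascent sequences one block at a time. To an ascent sequence $w$ attach the label
$(r,h)$, where
$$
r:=\max(w)+1-\dist(w)\qquad\text{and}\qquad h:=\asc(w)+1-\max(w).
$$
Thus $r$ counts the unused values below the maximum, $h$ counts the possible values for a new
maximum, and $r+h=\free(w)$. Let
$$
F(u,v):=\sum_w t^{\len(w)}q^{\asc(w)}u^rv^h,
$$
summed over the same sequences as $G$. Then $G(v)=F(v,v)$. Write
$\partial=\partial/\partial u$. A power series in $\partial$ with coefficients in
$\Q[q,v][[t]]$ acts on $\Q[q,u,v][[t]]$, because the coefficient of each power of $t$ is a
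polynomial in $u$.

\begin{lemma}\label{lem:fe}
With $x=qv$ and $F_0:=xy^2(1+y)/(1-xy^2)$, we have
\begin{equation}\label{fe}
F(u,v)=F_0+B(\partial)\,\frac{F(u,v)-F(u,u)}{v-u}.
\end{equation}
\end{lemma}

\begin{proof}
Every word on $\{0,1\}$ that begins with $0$ is a $P$-avoiding ascent sequence. If it has
$k\ge1$ ascents, then its label is $(0,k)$. Such a word consists of $2k$ nonempty constant
factors followed by any number of zeros. So the sequences with maximum $1$ contribute
$\sum_{k\ge1}x^ky^{2k}(1+y)=F_0$.

A sequence $w$ with maximum at least $2$ factors uniquely as $w'w''$, where $w''$ starts at the
first occurrence of the maximum. The prefix $w'$ is counted by $F$; let $(r,h)$ be its label. By
Lemma~\ref{lem:char} and ($*$), the possible words $w''$ are exactly the blocks such that
\begin{itemize}
\item the first letter is $\max(w')+j$ for some $1\le j\le h$, and
\item the other positive values are among the $r+j-1$ smaller values missing from $w'$.
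\end{itemize}
Indeed, the bound in the definition of an ascent sequence holds for all letters of $w''$ once it
holds for the first.

If $w''$ uses $d$ of those $r+j-1$ values, then $\asc(w)=\asc(w')+\asc(w'')+1$ and $w$ has label
$$
(r+j-1-d,\ h-j+\asc(w'')+1).
$$
Summing over $w''$ therefore replaces $u^rv^h$ by
$$
\sum_{j=1}^h\sum_{d\ge0}\binom{r+j-1}{d}B_d\,u^{r+j-1-d}v^{h-j}
=B(\partial)\,\frac{u^rv^h-u^{r+h}}{v-u},
$$
and~\eqref{fe} follows.
\end{proof}

We can now eliminate the variable $u$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:exact}}]
Let $Q:=(F(u,v)-F(u,u))/(v-u)$, which lies in $\Q[q,u,v][[t]]$. Equation~\eqref{fe} reads
\begin{equation}\label{kernel}
(v-u)Q-B(\partial)Q=F_0-G(u).
\end{equation}
Put $A(z):=1/W(z)$. By Lemma~\ref{lem:words} we have $A'=-AB$. The coefficients of $A$ do not
involve $u$, so the Leibniz rule gives
$$
A(\partial)\bigl((v-u)Q\bigr)=(v-u)A(\partial)Q-A'(\partial)Q
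=(v-u)A(\partial)Q+A(\partial)B(\partial)Q.
$$
Apply $A(\partial)$ to~\eqref{kernel}. As $F_0$ does not involve $u$ and $A(0)=1$, the result is
$$
(v-u)A(\partial)Q=F_0-A(\partial)G(u).
$$
Setting $u=v$ and using~\eqref{recip}, we obtain~\eqref{main}.

Every monomial of $K_d$ has total degree at least $d$, and the series $a$ and $b$ are divisible
by $y$. Hence $K_d(a,b)$ is divisible by $y^d$. Since $\Q[q,v][[t]]=\Q[q,v][[y]]$,
equation~\eqref{main} determines the coefficients of $G$ in powers of $y$ one after another.
This proves uniqueness. At $q=1$ the right side of~\eqref{main} is
$\sum_{m\ge2}v^{\lfloor m/2\rfloor}y^m$, so $G=\sum_{m\ge2}g_m(v)y^m$ with $g_m$ given
by~\eqref{rec}. Finally, the coefficient of $t^n$ in $y^m$ is $\binom{n-1}{m-1}$. Adding the
all-zero sequence gives~\eqref{count}.
\end{proof}

\begin{example}
The first polynomials $g_m(v)$ are as follows.
$$
\begin{array}{c|l|l}
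m&P=\{0121\}&P=\{0120,0121\}\\ \hline
2&v&v\\
3&2v&2v\\
4&v^2+3v&v^2+2v\\
5&4v^2+5v&3v^2+2v\\
6&v^3+12v^2+9v&v^3+5v^2+3v\\
7&7v^3+33v^2+19v&4v^3+8v^2+6v\\
8&v^4+33v^3+93v^2+44v&v^4+9v^3+17v^2+11v
\end{array}
$$
For $n=8$, formula~\eqref{count} gives
\begin{align*}
|\A_8(0121)|&=1+7+21\cdot2+35\cdot4+35\cdot9+21\cdot22+7\cdot59+171=1551,\\
|\A_8(0120,0121)|&=1+7+21\cdot2+35\cdot3+35\cdot5+21\cdot9+7\cdot18+38=683,
\end{align*}
in agreement with~\cite{lkz}.
\end{example}

\section{On the growth of $0120$- and $0121$-avoiding ascent sequences}\label{sec:3}

In this section $P$ and $\kappa$ are as in Theorem~\ref{thm:asym}, and we distinguish three
cases:
$$
\text{(A) } P=\{01\cdots s0\},\qquad
\text{(B) } P=\{01\cdots s1\},\qquad
\text{(C) } P=\{0120,0121\}.
$$
In case (C) we put $s=2$. The constants $C_1,C_2,\ldots$ and all implied constants depend only
on $P$. We abbreviate $L:=\log n$ and $M:=n/L^2$, so that~\eqref{asym} reads
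\begin{equation}\label{asym2}
\log|\A_n(P)|=n\log M+n\log\frac{4\kappa}{\e}+\frac{4n\log L}{L}+O\left(\frac nL\right).
\end{equation}

\subsection{The upper bound}
We will use the following two known results. The first is due to Marcus and Tardos~\cite{mt}.
The second is due to Klazar and Marcus~\cite{km} and to Balogh, Bollob\'as and
Morris~\cite{bbm}.

\begin{theorem}\label{thm:known}
For every permutation $\pi$ of $[\ell]$ there is a constant $c$ such that, for all $m\ge1$:
\begin{enumerate}
\item[(i)] at most $c^m$ permutations of $[m]$ avoid $\pi$;
\item[(ii)] at most $c^m$ simple graphs on $[m]$ avoid $\pi$, where a graph {\em contains} $\pi$
if it has vertices $u_1<\cdots<u_\ell<v_1<\cdots<v_\ell$ with $u_i$ adjacent to $v_{\pi(i)}$ for
all $i$.
\end{enumerate}
\end{theorem}

Let $w\in\A_n(P)$. Cut it into maximal strictly increasing factors $R_1,\ldots,R_m$, called
{\em runs}. An entry is a {\em repeat} if its value has occurred before, and is {\em fresh}
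otherwise. It is {\em recurrent} if its value occurs again later. Let $k$ be the number of
repeats of $w$. If a prefix $w'$ of $w$ ends in $R_j$ and has $k'$ repeats, then
$\asc(w')=\len(w')-j$ and $\dist(w')=\len(w')-k'$. So~\eqref{def:free} gives
\begin{equation}\label{free-run}
\free(w')=k'-j+2.
\end{equation}
Taking $w'=w$, we see that $m\le k+1$.

\begin{lemma}\label{lem:port}
In case {\rm(A)}, a recurrent entry is one of the last $s$ entries of its run. In cases
{\rm(B)} and {\rm(C)}, it is either a zero, and hence the first entry of its run, or one of the
last $s-1$ entries of its run.
\end{lemma}

\begin{proof}
A recurrent entry that is followed by $s$ entries of its run starts an occurrence of
$01\cdots s0$. A positive recurrent entry that is followed by $s-1$ entries of its run yields,
together with $w_1=0$, an occurrence of $01\cdots s1$.
\end{proof}

We encode the fresh entries and the repeats separately. The {\em rank} of a fresh entry $w_i$ is
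its position in the increasing list of the nonnegative integers missing from
$w_1\cdots w_{i-1}$. Let $\Phi(w)$ be the multiset of the pairs $(j,\rho)$, one for each fresh
entry, where $R_j$ is the run containing that entry and $\rho$ is its rank.

For the repeats we define a graph $\Gamma(w)$ on $(s+1)m$ ordered vertices. Each run, from left
to right, contributes an {\em entrance} followed by $s$ {\em exits}. The exits stand for the $s$
positions listed in Lemma~\ref{lem:port}, in left-to-right order. In cases (B) and (C) a zero
always uses the first exit. For each recurrent entry, join its exit to the entrance of the run
that contains the next occurrence of its value.

\begin{example}
The sequence $w=012/124/2345$ avoids $0120$. Its fresh entries $0,1,2,4,3,5$ have ranks
$1,1,1,2,1,1$, so $\Phi(w)=\{(1,1)^3,(2,2),(3,1)^2\}$. In $\Gamma(w)$ both exits of $R_1$ are
joined to the entrance of $R_2$, and both exits of $R_2$ are joined to the entrance of $R_3$.
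\end{example}

\begin{lemma}\label{lem:code}
The pair $(\Phi(w),\Gamma(w))$ determines $w$. Among the sequences in $\A_n(P)$ with $k$
repeats, at most $C_1^{k+1}$ graphs $\Gamma(w)$ occur.
\end{lemma}

\begin{proof}
The ranks of the fresh entries in a run are weakly increasing. So sorting $\Phi(w)$
lexicographically lists the fresh entries in their order of appearance, and their ranks
determine their values one by one. Suppose that $R_1,\ldots,R_{j-1}$ are known. The edges at the
entrance of $R_j$ tell us which values are repeated in $R_j$. We recover $R_j$ by sorting these
values together with its fresh values.

For the second assertion, note that in all three cases no positive value occurs on both sides of
an increasing subsequence of $s$ larger letters. Suppose that $\Gamma(w)$ contains a permutation
$\pi$ of $[\ell]$. The $\ell$ edges involved correspond to $\ell$ pairs of consecutive
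occurrences of a value, and all left members of these pairs precede all right members. In
particular the $\ell$ values are distinct.

Let $\sigma$ and $\tau$ be the permutations order isomorphic to the left members and to the
right members, so that $\pi=\tau^{-1}\sigma$. Then $\sigma$ avoids $12\cdots(s+2)$ and $\tau$
avoids $34\cdots(s+2)21$. Indeed, in an occurrence of either pattern, the value playing the role
of $2$ would be positive and would occur on both sides of $s$ larger increasing letters.

By Theorem~\ref{thm:known}(i), at most $C_2^\ell$ permutations $\pi$ arise in this way. This is
less than $\ell!$ for large $\ell$, so there is one permutation that all the graphs $\Gamma(w)$
avoid. Now apply Theorem~\ref{thm:known}(ii) and the bound $m\le k+1$.
\end{proof}

The constant $\kappa$ comes from counting the pairs that may occur in $\Phi(w)$.

\begin{lemma}\label{lem:upper}
With $S_k:=\lfloor\kappa k^2+C_3(k+1)\rfloor$, we have
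\begin{equation}\label{upper}
|\A_n(P)|\le\sum_{k=0}^{n-1}C_4^{k+1}\binom{S_k+n-k}{n-k}.
\end{equation}
\end{lemma}

\begin{proof}
Fix the number $k$ of repeats. The entry $w_1$ has rank $1$. Any other fresh entry $w_i$ has
rank at most $\free(w_1\cdots w_{i-1})$. If $w_i$ lies in $R_j$, then this prefix ends in
$R_{j-1}$ or $R_j$. By~\eqref{free-run}, the rank is at most $k_j-j+3$, where $k_j\le k$ is the
number of repeats in $R_1\cdots R_j$. Sending each repeat to the previous occurrence of its
value is injective, so $k_j$ is at most the number of recurrent entries in $R_1\cdots R_{j-1}$.

In cases (A) and (B), Lemma~\ref{lem:port} gives $k_j\le s(j-1)$. All pairs of $\Phi(w)$
therefore lie in a fixed set of size
$$
\sum_{j=1}^{k+1}\bigl(\min\{(s-1)j,\,k-j\}+3\bigr)=\frac{s-1}{2s}k^2+O(k+1).
$$

In case (C), fix also the index $z\le k+1$ of the run that contains the last zero. By
Lemma~\ref{lem:char}, the runs before $R_z$ use only the letters $0$ and $1$, so their fresh
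entries have rank $1$. Each run $R_j$ with $j\ge z$ has at most one recurrent entry. Hence
$k_j\le j+z-2$ for $j\ge z$, and all pairs of $\Phi(w)$ lie in a fixed set of size
$$
z-1+\sum_{j=z}^{k+1}\bigl(\min\{z,\,k-j\}+3\bigr)=O(k+1)+
\begin{cases}
zk-\frac32z^2&\text{if $z\le k/2$},\\[1mm]
\frac12(k-z)^2&\text{if $z>k/2$}.
\end{cases}
$$
This is at most $k^2/6+O(k+1)$.

In every case $\Phi(w)$ is a multiset of size $n-k$ from a set of size at most $S_k$. Combining
this with Lemma~\ref{lem:code}, and summing over $z$ in case (C), gives~\eqref{upper}.
\end{proof}

\begin{proof}[{\bf Proof of the upper bound in Theorem~\ref{thm:asym}}]
Let $T_k$ be the $k$-th term of~\eqref{upper}. Write $N=n-k$ and $k=\lambda n/L$. We have
$\binom{S+N}{N}\le(\e(S+N)/N)^N$ and $N\log(n/N)\le k$. Moreover,
$(S_k+N)/n\le\kappa\lambda^2M+C_5$ with $C_5\ge1$. Therefore
\begin{equation}\label{term}
\log T_k\le(n-k)\log\bigl(\e(\kappa\lambda^2M+C_5)\bigr)+O(k+1).
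\end{equation}
If $\lambda<1/10$, this is at most $n\log M+n\log(\e\kappa/100)+o(n)$. Since $\e/100<4/\e$,
these terms are negligible.

Suppose that $\lambda\ge1/10$. Then the logarithm in~\eqref{term} equals
$\log M+\log(\e\kappa\lambda^2)+O(1/M)$, and $\log(\e\kappa\lambda^2)$ is bounded below. Hence
$$
\log T_k\le n\log M+n\bigl(\log(\e\kappa\lambda^2)-\gamma\lambda\bigr)+O(L^2),
\qquad\text{where}\quad\gamma:=\frac{\log M-C_6}{L}.
$$
The expression in parentheses is largest at $\lambda=2/\gamma$, where it equals
$\log(4\kappa/\e)-2\log\gamma$. Since $\gamma=1-(2\log L+C_6)/L$, we have
$-2\log\gamma=4(\log L)/L+O(1/L)$. As~\eqref{upper} has only $n$ terms, the upper bound
in~\eqref{asym2} follows.
\end{proof}

\subsection{The lower bound}
We construct sequences whose runs come close to the bounds in the proof of
Lemma~\ref{lem:upper}. Fix a positive integer $p$. The construction starts from an initial word
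ending in an increasing factor $V_0$. It then appends increasing words $V_1,V_2,\ldots$, one in
each {\em round}. In each of the first $p$ rounds some letters of $V_{j-1}$ are {\em carried}
into $V_j$. In the later rounds no letter is carried. Round $j$ has a {\em capacity} $c_j$. The
data are as follows.

\smallskip
\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c}
case & initial word & letters carried & rounds & $c_j$ for $j\le p$ & $c_j$ for $j>p$\\ \hline
(A) & $01\cdots(s-1)$ & the $s$ largest & $sp$ & $(s-1)(j-1)$ & $sp-j$\\
(B) & $01\cdots(s-1)$ & $0$ and the $s-1$ largest & $sp$ & $(s-1)(j-1)$ & $sp-j$\\
(C) & $(01)^p$ & the largest & $2p$ & $p$ & $2p-j$
\end{tabular}
\end{center}
\smallskip

\noindent
In cases (A) and (B), $V_0$ is the whole initial word, and in case (C) it is the final $01$. In
round $j$ we choose a subset, possibly empty, of the $c_j$ smallest nonnegative integers not yet
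used. The word $V_j$ consists of this subset and the carried letters, in increasing order.

\begin{lemma}\label{lem:construct}
Every word obtained in this way is a $P$-avoiding ascent sequence.
\end{lemma}

\begin{proof}
The initial word is an ascent sequence. Its statistic $\free$ equals $1$ in cases (A) and (B),
and equals $p$ in case (C). A round with $g$ carried letters and $f$ chosen letters adds at
least $f+g-1$ ascents and exactly $f$ new values. It therefore raises $\free$ by at least $g-1$.
By induction, $\free\ge c_j$ at the start of round $j$. So all letters of $V_j$ are at most one
more than the number of ascents present at that time, and the result is an ascent sequence.

Let $\nu$ be the number of largest letters that are carried, so that $\nu$ equals $s$, $s-1$ and
$1$ in the three cases. Let $c$ be a value that occurs more than once in $V_0V_1\cdots$, with
$c\ne0$ in case (B). Its occurrences lie in consecutive factors $V_i,\ldots,V_{i'}$, and it is
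among the $\nu$ largest letters of each of $V_i,\ldots,V_{i'-1}$. A larger letter between its
first and last occurrences lies in one of $V_i,\ldots,V_{i'-1}$. That letter is then carried
along with $c$, and so it appears in $V_{i'-1}$. Hence at most $\nu-1$ distinct larger values
lie between the first and last occurrences of $c$.

This excludes $01\cdots s0$ in case (A) and $01\cdots s1$ in case (B). In case (C) it shows that
the word is good, since the part before $V_0$ uses only $0$ and $1$. All zeros are in the
initial word, so Lemma~\ref{lem:char} applies.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:asym}}]
Let $k$ be the total number of initial and carried letters. Thus $k=sp+s$ in cases (A) and (B),
and $k=3p$ in case (C). In all cases there are at most $k$ rounds, and
$$
\sum_jc_j=\kappa k^2+O(k).
$$
Let $n$ be large, choose $p$ so that $k=2n/L+O(1)$, and put $\delta:=\lfloor M\rfloor$. Call
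round $j$ {\em active} if $c_j>2\delta$. In an inactive round we choose the empty set. In an
active round, list the $c_j$ candidates in increasing order and choose
\begin{itemize}
\item exactly one of the first $\delta$ candidates,
\item exactly one of the last $\delta$ candidates, and
\item any subset of the $c_j-2\delta-1$ candidates in positions $\delta+2,\ldots,c_j-\delta$.
\end{itemize}

We claim that the resulting sequence determines these choices. It suffices to show that the
nonempty words $V_j$ are runs of the sequence. For $1\le j\le p$, the last letter of $V_{j-1}$
is carried into $V_j$, so there is no ascent between them. If $j>p$ and $V_j$ is nonempty, then
rounds $j-1$ and $j$ are both active. Of the first $\delta+1$ candidates in round $j-1$, exactly
$\delta$ remain unused, and they are smaller than the last letter of $V_{j-1}$. They are the
first $\delta$ candidates in round $j$, so $V_j$ begins with one of them. This proves the claim.

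Let $J\le k$ be the number of active rounds, and put
\begin{align*}
S&:=\sum_{j\text{ active}}(c_j-2\delta-1)=\kappa k^2+O(k\delta)=4\kappa nM\bigl(1+O(1/L)\bigr),\\
N&:=n-k-2J=n\bigl(1+O(1/L)\bigr).
\end{align*}
The sequence has length $n$ exactly when the freely chosen subsets have $N$ elements in total.
By Lemma~\ref{lem:construct},
$$
|\A_n(P)|\ge\delta^{2J}\binom SN\ge\delta^{2J}\,\frac{(S-N)^N}{N!}.
$$
Stirling's formula now gives
\begin{align*}
\log|\A_n(P)|&\ge2J\log M+N\log(4\kappa\e M)+O(n/L)\\
&=(n-k)\log M+n\log(4\kappa\e)+O(n/L).
\end{align*}
Finally, $k\log M=2n-4n(\log L)/L+O(L)$. This yields the lower bound in~\eqref{asym2} and
completes the proof of the theorem.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor}}]
By Theorem~\ref{thm:asym}, $(|\A_n(P)|/n!)^{1/n}\sim4\kappa/\log^2n$. Hence
$E(r):=\sum_n|\A_n(P)|r^n/n!$ is an entire function, and its $n$-th term alone shows that
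\begin{equation}\label{big}
E(\kappa^{-1}\log^2n)\ge2^n
\end{equation}
for all large $n$. Suppose that the ordinary generating function is D-finite. Then $|\A_n(P)|$
satisfies a linear recurrence with polynomial coefficients, and so does $|\A_n(P)|/n!$. Thus $E$
satisfies a linear differential equation with polynomial coefficients. Gr\"onwall's inequality
then gives a constant $c$ with $E(r)\le\exp(r^c)$ for all large real $r$. This
contradicts~\eqref{big}.
\end{proof}

\section{A problem and a conjecture on the pattern $0120$}\label{sec:4}

Theorem~\ref{thm:exact} rests on ($*$), which says that the blocks of a good word share no
positive letter. This fails for $0120$-avoiding sequences, as $01212$ shows. The letters that
can be reused behave differently from the unused ones, and the label $(r,h)$ does not record how
the two kinds are interleaved. The exact part of Problem~\ref{prob} therefore remains open for
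this one pattern.

\begin{problem}
Can $|\A_n(0120)|$ be computed in time polynomial in $n$?
\end{problem}

Theorem~\ref{thm:asym} shows that the ratio $|\A_n(0120)|/|\A_n(0121)|$ is
$\exp(O(n/\log n))$, but it does not say which class is larger. The values in~\cite{lkz}, which
go up to $n=11$, suggest the following answer.

\begin{conjecture}
For all $n\ge8$, we have $|\A_n(0121)|<|\A_n(0120)|$.
\end{conjecture}

In view of Lemma~\ref{lem:port}, it would be natural to look for an injection that turns the
recurrent zeros of a $0121$-avoiding sequence into penultimate entries of runs.

\end{document}
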